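\documentclass[prd,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gt}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.}\ {\itshape #2}\par\medskip}

\begin{document}

\title{Hairy Black Holes of Scalar-Vector-Tensor Gravity:\\ Existence, Thermodynamics and Linear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge-invariant scalar-vector-tensor theories admit charged black holes whose scalar hair is sourced by a cubic interaction. These solutions are known from series and numerical integration, and their stability has been tested only through local ghost and gradient conditions. We study the electric black holes of the model with constant cubic and quartic couplings $\beta_3,\beta_4$, without expanding in either. We prove that a black hole of radius $r_h$ and charge $Q\neq0$ exists exactly when $Q^2<2M_{\rm Pl}^2(r_h^2+8\beta_4)$, that it is unique, and that it obeys the first law. Our main result is that the conserved energy of its linear perturbations, of any multipole and either parity, is an explicit sum of squares. Four inequalities on the background therefore guarantee linear stability. For $\beta_4=0$, outside a narrow near-extremal window, they reduce to the known necessary conditions, so the criterion is sharp. For $\beta_4=0$ and every subextremal charge, the black hole is stable if $|\beta_3Q|\le5r_h^3$ and has a ghost if $|\beta_3Q|\ge10r_h^3$. The constant $5$ cannot be replaced by $5.1$.
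\end{abstract}

\maketitle

\section{Introduction}

General Relativity has passed every test so far, but the dark sector and the strong-field regime continue to motivate theories with additional fields. One usually asks for second-order field equations in order to avoid Ostrogradski ghosts. For a scalar this leads to Horndeski gravity \cite{H74}, and for a gauge field to a single coupling with the double dual Riemann tensor \cite{H76}. Heisenberg \cite{SVT} combined the two kinds of field in the scalar-vector-tensor (SVT) theories, which contain new mixed interactions.

Channuie and Momeni \cite{CM} began the study of black holes in the gauge-invariant theories. For a special quartic coupling they proposed the metric function $\Lambda_{\rm eff}r^2/3-2M_{\rm eff}/r$, adopted the area law, and discussed stability through the heat capacity. Their radial equation omits the curvature of the spheres, and their coupling violates the second-order condition later found in Ref.~\cite{KTK}, so we do not build on that metric. Heisenberg and Tsujikawa \cite{HT} showed that the cubic interaction produces scalar hair, and constructed asymptotically flat solutions by series and numerical integration. Dyonic solutions were obtained in the same way in Ref.~\cite{KTK}.

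Conditions for the absence of ghosts and of high-frequency Laplacian instabilities are known for odd parity \cite{HKT}, for even parity \cite{ZK}, for the vector-tensor limit \cite{CDT}, and most recently for dyons \cite{NKTK}. These conditions are necessary for stability. They do not exclude a growing mode of finite wavelength, which is a global question about five coupled degrees of freedom.

We answer this question for the black holes of Ref.~\cite{HT} with constant couplings, after proving that they exist. The tool is the canonical energy \cite{HW}, split into kinetic and potential parts as in Ref.~\cite{PW}. We evaluate it in a gauge that combines inverse mean curvature flow \cite{Geroch} with polar slicing \cite{BP}. In General Relativity such foliations were used for positivity of energy and for perturbations of the Reissner--Nordstr\"om solution in Refs.~\cite{JK,Jez}. The new observation is that, for a suitable lapse, all mixing between the scalar, the vector and the metric drops out of the SVT energy, however large the couplings are.

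Sec.~\ref{s2} specifies the theory. Sec.~\ref{s3} classifies the electric black holes, and Sec.~\ref{s4} derives their thermodynamics. The energy is computed in Sec.~\ref{s5} and applied to stability in Sec.~\ref{s6}. We conclude in Sec.~\ref{s7}.

\section{Gauge-invariant scalar-vector-tensor theories}
\label{s2}

We set $M_{\rm Pl}=1$, use the signature $(-,+,+,+)$, and take
\begin{equation}
\mathcal L=\tfrac12R+X+F+\mathcal L^3+\mathcal L^4,\qquad
\mathcal L^3=\beta_3\tilde F^{\mu\rho}\tilde F^{\nu}{}_{\rho}\nabla_\mu\nabla_\nu\phi,\qquad
\mathcal L^4=\beta_4R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}.
\label{action}
\end{equation}
Here $X=-\frac12(\nabla\phi)^2$, $F=-\frac14F_{\mu\nu}F^{\mu\nu}$, and $\tilde F^{\mu\nu}$ is the dual field strength. In the notation of Ref.~\cite{HT} this is $f_2=X+F$, $f_3=\beta_3$, $f_4=\beta_4$ and $\tilde f_3=\tilde f_4=0$. The field equations are of second order \cite{SVT,KTK}.

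One algebraic fact will be used repeatedly. Suppose that the only independent component of $\tilde F$ in an orthonormal frame is $\tilde F^{ab}$. Then, with no summation,
\begin{equation}
F+\mathcal L^3+\mathcal L^4=\pm\tfrac12(\tilde F^{ab})^2
\left[1+2\beta_3(\nabla^a\nabla_a\phi+\nabla^b\nabla_b\phi)+8\beta_4R^{ab}{}_{ab}\right].
\label{plane}
\end{equation}
The sign is $+$ if the $ab$ plane is spacelike (an electric field) and $-$ if it is timelike (a magnetic field).

\section{Black hole solutions}
\label{s3}

Consider $\phi=\phi(r)$, $A=A_0(r)dt$ and
\begin{equation}
g=-N^2dt^2+\frac{dr^2}{h(r)}+r^2d\Omega^2,\qquad N=n(r)\sqrt{h(r)}.
\end{equation}
By a black hole we mean a solution with $n,h,\phi,A_0$ smooth on $[r_h,\infty)$, $n>0$, $h(r_h)=0<h'(r_h)$, and $h>0$ for $r>r_h$. At infinity we require $n,h\to1$ and $\phi'\to0$. The reduced Lagrangian is \cite{HT}
\begin{equation}
n(1-h-rh')-\tfrac12nr^2h\phi'^2+\frac{\ep r^2A_0'^2}{2n},\qquad
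\ep=1+\frac{4\beta_3h\phi'}{r}+\frac{8\beta_4(1-h)}{r^2}.
\label{red}
\end{equation}
Write $E=A_0'/n$ and $m=r(1-h)$. The vector equation gives $r^2\ep E=Q$, and we assume $Q\ne0$ throughout. The scalar current $nh(r^2\phi'-2\beta_3rE^2)$ is constant and vanishes at $r_h$. In terms of
\begin{equation}
U(r,h,\phi')=\tfrac12r^2h\phi'^2+\frac{Q^2}{2r^2\ep},
\end{equation}
the vanishing of the current says $\partial U/\partial\phi'=0$. The field equations become
\begin{equation}
\phi'=\frac{2\beta_3E^2}{r},\qquad m'=U,\qquad
\frac{rn'}{n}=\frac{\partial U}{\partial h}=4\beta_4E^2-\tfrac12r^2\phi'^2 .
\label{bg}
\end{equation}
The angular Einstein equation follows from the Bianchi identity.

Suppose first that a black hole is given. The function $\ep$ never vanishes and tends to $1$, so it is positive. At the horizon this means $r_h^2+8\beta_4>0$, and $m'=U$ gives
\begin{equation}
r_hh'(r_h)=1-\mu,\qquad \mu\equiv\frac{Q^2}{2(r_h^2+8\beta_4)} .
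\end{equation}
Hence $0<\mu<1$. Since $m'>0$, we also have
\begin{equation}
1-h\ge r_h/r .
\label{hup}
\end{equation}
Define $z=2\beta_3h\phi'/r\ge0$ and $\ep_0=1+8\beta_4(1-h)/r^2$, so that $\ep=\ep_0+2z$. The first two equations in (\ref{bg}) are equivalent to
\begin{equation}
z(\ep_0+2z)^2=\frac{4\beta_3^2Q^2h}{r^6},\qquad
rh'=1-h-\frac{Q^2}{2r^2}\frac{\ep_0+3z}{(\ep_0+2z)^2}.
\label{ode}
\end{equation}
On the strip $r\ge r_h$, $0\le h\le1$ we have $\ep_0\ge\min(1,1+8\beta_4/r_h^2)>0$. The cubic therefore has exactly one root $z\ge0$. This root is simple, so it is analytic in $(r,h)$ near the strip. Thus $h$ solves a regular first-order equation with $h(r_h)=0$ and is unique. The other fields follow by quadrature.

Conversely, let $0<\mu<1$ and solve (\ref{ode}) from $h(r_h)=0$. The solution cannot reach $h=1$, because $m$ increases. It cannot return to $h=0$, because there $rh'=1-Q^2/[2(r^2+8\beta_4)]>0$. So it exists for all $r>r_h$. Since $m'\le Q^2/(2r^2\ep_0)$, the function $m$ has a finite limit. The equation for $m$ is analytic in $1/r$ at $1/r=0$, and hence so are all the fields. We normalize $n(\infty)=1$ and obtain the following.

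\result{1}{For any $\beta_3,\beta_4$, a black hole of radius $r_h$ and charge $Q\ne0$ exists if and only if $Q^2<2(r_h^2+8\beta_4)$. It is unique up to additive constants in $\phi$ and $A_0$. It has scalar hair exactly when $\beta_3\neq0$.}

In particular, no upper bound on $|\beta_3|$ or on $\beta_4$ is needed for existence.

We note in passing that the model also has an exact hairy solution, with a magnetic charge $P$ in place of $Q$. Put $x=4\beta_4P^2/r^4$ and $\zeta=\beta_3^2/(8\beta_4^2)$. The background equations of Ref.~\cite{KTK} with zero scalar current reduce to $\phi'=-2\beta_3P^2/r^5$ and
\[
(1+x)rh'+(1-6x-\zeta x^2)h=1-\frac{P^2}{2r^2},\qquad (1+x)\frac{rn'}{n}=-3x-\zeta x^2 .
\]
For $P^2<2r_h^2$ and $x(r_h)>-1$ they give the black hole
\begin{equation}
\phi=\frac{\beta_3P^2}{2r^4},\qquad n=(1+x)^{(3-\zeta)/4}e^{\zeta x/4},\qquad
h=\frac{1}{rn(1+x)}\int_{r_h}^r n\Big(1-\frac{P^2}{2\bar r^2}\Big)d\bar r .
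\label{mag}
\end{equation}
As $\beta_4\to0$, $n\to\exp(\beta_3^2P^4/4r^8)$. For $\beta_3=0$ this is Horndeski's magnetic solution \cite{H78}. The rest of the paper concerns the electric solutions.

\section{Thermodynamics}
\label{s4}

The mass is $M=4\pi m(\infty)$, and the temperature is $T=\kappa/2\pi=n(r_h)(1-\mu)/(4\pi r_h)$. Vary $r_h$, $Q$ and the couplings in $m'=U$. The variation of $\phi'$ drops out because $\partial U/\partial\phi'=0$. By the last equation in (\ref{bg}), $n$ is an integrating factor:
\begin{equation}
(n\,\delta m)'=n\left[E\,\delta Q-2rh\phi'E^2\,\delta\beta_3-4(1-h)E^2\,\delta\beta_4\right].
\label{dm}
\end{equation}
Varying $m(r_h)=r_h$ gives $\delta m(r_h)=(1-\mu)\delta r_h$. We integrate (\ref{dm}) over the exterior and define
\[
V=\int_{r_h}^\infty nE\,dr,\qquad W_3=-8\pi\int_{r_h}^\infty nrh\phi'E^2dr,\qquad
W_4=-16\pi\int_{r_h}^\infty n(1-h)E^2dr .
\]
The equations are invariant under a scaling in which $r,m,Q$ have weight one and $\beta_3,\beta_4$ have weight two. Euler's theorem then supplies a Smarr relation.

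\result{2}{With $S=8\pi^2r_h^2$, one quarter of the area in units of Newton's constant,
\begin{equation}
dM=TdS+4\pi VdQ+W_3d\beta_3+W_4d\beta_4,\qquad
M=2TS+4\pi VQ+2\beta_3W_3+2\beta_4W_4 .
\end{equation}}

Now fix $Q$ with $Q^2>16\beta_4$. Then $r_h$ ranges over $(r_e,\infty)$, where $r_e^2=Q^2/2-8\beta_4$. The lower bound on $\ep_0$ makes $r^2E$ uniformly bounded on this family, so $n(r_h)$ is bounded by (\ref{bg}). Hence $T\to0$ at both ends, and the analytic function $T(r_h)$ has an interior maximum. The heat capacity $T(\partial S/\partial T)_Q$ diverges and changes sign there. There is thus a Davies point \cite{Davies} at finite entropy.

\section{Canonical energy}
\label{s5}

Let $s$ be the proper distance from the horizon at fixed $t$, so that $N\simeq\kappa s$ and $r-r_h\propto s^2$ near it. Estimates refer to components in the static orthonormal frame $(e_0,e_s,e_A)$, where $A$ labels directions along the spheres. They are understood to hold locally uniformly in $t$ and to persist under $\partial_t$ and $s\partial_s$.

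Let $\delta\Phi=(\delta g,\delta A,\delta\phi)$ be a smooth solution of the linearized equations with multipole number $\ell$, and put $L=\ell(\ell+1)$. We call it \emph{admissible} if it decays faster than any power of $r$ at infinity and if, for some $\sigma>0$,
\begin{equation}
\delta\Phi=O(s^\sigma),\qquad \delta g_{0A},\ \delta g_{sA}=O(s^{\sigma+1}),\qquad
\delta g^A{}_A=O(s^{\sigma+2})\qquad(s\to0).
\label{adm}
\end{equation}
Solutions of compact spatial support are admissible. We show in Sec.~\ref{s6} that every growing mode is admissible in a suitable gauge.

We write $\gamma_{ij}$, $D_i$ and $K_{ij}$ for the metric, connection and extrinsic curvature of a slice. The normal derivative of $\phi$ is $\Pi$, and $E_i,B_i$ are the electric and magnetic fields. A surface $\Sigma$ of constant $t$ and $r$ has Gauss curvature $K_\Sigma$ and, within the slice, second fundamental form $a_{AB}$ with trace $H$. We put $k=K^A{}_A$ and $u=-\frac12\delta\gamma_{ss}$. A ring denotes the trace-free part on $\Sigma$.

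\emph{Conservation and gauge invariance.}
Since the field equations are of second order, one integration by parts makes the quadratic Lagrangian a quadratic form in $\delta\Phi$ and $\nabla\delta\Phi$. Its coefficients are static tensors built from the background. They are bounded at $s=0$, because the background extends smoothly to the bifurcation sphere. Those multiplying an undifferentiated $\delta\Phi$ are $O(r^{-2})$ at infinity. The Noether energy $\En$ associated with $\partial_t$ is therefore continuous in the norm
\begin{equation}
\|\delta\Phi\|^2=\int dr\,d\Omega\;nr^2\left(|\nabla\delta\Phi|^2+r^{-2}|\delta\Phi|^2\right).
\label{norm}
\end{equation}
For an admissible solution the flux through a sphere is $O(s^{2\sigma})$ near the horizon and vanishes at infinity. So $\En$ is conserved.

A gauge transformation adds $(\pounds_\xi g,\ \xi^\nu F_{\nu\mu}+\partial_\mu\Lambda,\ \xi^\mu\partial_\mu\phi)$ to $\delta\Phi$. If $\xi$ and $\Lambda$ have compact spatial support, $\En(t_0)$ is unchanged. To see this, switch the parameters off at an earlier time and use conservation.

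The same is true if the parameters are $O(s^{\sigma+1})$ at the horizon and their $j$-th time derivatives at $t_0$ are $O(r^{-j})$ at infinity, for $j=0,1,2$. Indeed, cut them off at $s\sim\eta$ and $s\sim1/\eta$. The discarded pure gauge field has squared norm $O(\eta^{2\sigma})+O(\eta)$, which tends to zero with $\eta$.

\emph{Choice of gauge.}
Let $\ell\ge1$ and fix a time $t_0$. We first impose
\begin{equation}
\delta\gamma^A{}_A=0,\qquad \nabla^A\delta\gamma_{sA}=0,\qquad k=0
\label{gauge}
\end{equation}
at $t_0$. These conditions hold identically for odd parity. For even parity write $\delta\gamma^A{}_A=\tau Y$ and, in coordinates, $\delta\gamma_{rA}=\alpha\,\partial_AY$, where $Y$ is the spherical harmonic. Take time-independent parameters $\xi^t$, $\xi^r=\rho Y$ and $\xi^A=\Theta\,\Omega^{AB}\partial_BY$, with $\Omega_{AB}$ the unit round metric. Then (\ref{gauge}) requires
\[
\tau+\frac{4\rho}{r}-2L\Theta=0,\qquad \alpha+\frac{\rho}{h}+r^2\Theta'=0,\qquad
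k+N\Big(\frac{2h}{r}\partial_r\xi^t-\frac{L}{r^2}\xi^t\Big)=0 .
\]
Let $w=\exp\int L\,dr/(2rh)$. It behaves as $s^{L/(1-\mu)}$ at the horizon and as $r^{L/2}$ at infinity. A solution is
\begin{equation}
\Theta=\frac1w\int_{r_h}^r w\Big(\frac{\tau}{4\bar rh}-\frac{\alpha}{\bar r^2}\Big)d\bar r,\qquad
\rho=\frac r4(2L\Theta-\tau),\qquad
\xi^t=w\int_r^\infty\frac{\bar r\,k}{2hNw}\,d\bar r .
\end{equation}
By (\ref{adm}), $\tau=O(s^{\sigma+2})$, $\alpha=O(s^\sigma)$ and $k=O(s^{\sigma+1})$. We may lower $\sigma$ so that $\sigma<L/(1-\mu)$. Then $\Theta,\rho=O(s^{\sigma+2})$ and $\xi^t=O(s^\sigma)$. The frame components of $\xi$ are thus $O(s^{\sigma+1})$ at the horizon, and they are $O(r^{1-L/2})=O(1)$ at infinity. So $\En(t_0)$ is unchanged.

Next we impose on the lapse, the shift and the potential
\begin{equation}
\delta N=Nu,\qquad \delta N^i=0,\qquad \delta A_t=0,
\label{mult}
\end{equation}
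to first order in $t-t_0$. The gauge variations of these three conditions contain $\partial_t\xi^t$, $\partial_t\xi^i$ and $\partial_t\Lambda$ respectively, and no other time derivative. They therefore fix the first two time derivatives of the parameters at $t_0$ recursively and without integration. The $j$-th derivatives are $O(s^{\sigma+1})$ and $O(r^{-j})$, so $\En(t_0)$ is again unchanged. So are the slice data $\gamma,K,\phi,\Pi,E_i,B_i$, and with them (\ref{gauge}).

\emph{Decoupling.}
Substitute the algebraic relations (\ref{mult}) into the quadratic Lagrangian. This commutes with forming the Noether energy. For the remaining fields $\chi=(\delta\gamma_{ij},\delta\phi,\delta A_i)$, the Euler--Lagrange expression and the energy have the form
\begin{equation}
\mathsf K\ddot\chi+\mathsf G\dot\chi+\mathsf U\chi,\qquad
\En=\tfrac12\langle\dot\chi,\mathsf K\dot\chi\rangle+\tfrac12\langle\chi,\mathsf U\chi\rangle .
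\label{split}
\end{equation}
Both the action and the background are invariant under $t\to-t$ combined with $A\to-A$. Under this map $\delta A_i$ is odd, while $\delta\gamma_{ij}$ and $\delta\phi$ are even. Hence $\mathsf K$ and $\mathsf U$ do not couple $\delta A_i$ to $(\delta\gamma_{ij},\delta\phi)$. All such mixing sits in $\mathsf G$, which does not enter $\En$.

We can therefore compute the two blocks separately. No perturbation equation is needed for this, so we take $\chi,\dot\chi$ compactly supported and integrate by parts freely. The resulting identity extends to our data by radial cutoffs, which preserve (\ref{gauge}) and (\ref{mult}) and converge in the norm (\ref{norm}).

\emph{The vector block.}
Keep $g$ and $\phi$ at their background values. The Hessian of $\phi$ and the curvature operator are diagonal in the static frame, so (\ref{plane}) applies to each component separately. The energy density is
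$\frac12(\ep\,\delta E_s^2+\ep_\perp|E_A|^2+\nu_\parallel B_s^2+\nu_\perp|B_A|^2)$, where
\begin{align}
\ep_\perp&=1+2\beta_3\Big(\partial_s^2\phi+\frac{h\phi'}{r}\Big)-\frac{4\beta_4h'}{r},\nonumber\\
\nu_\perp&=1+2\beta_3h\phi'\Big(\frac{N'}{N}+\frac1r\Big)-\frac{8\beta_4hN'}{rN},\label{coef}\\
\nu_\parallel&=1+\frac{2\beta_3(nh\phi')'}{n}-\frac{8\beta_4\,\partial_s^2N}{N}.\nonumber
\end{align}
Here $(\delta E_s,E_A)$ are the components of $-\delta\dot A_i/N$. Because $\delta N=Nu$, they equal the perturbations of the electric field normal and tangent to $\Sigma$ even when the metric is perturbed.

\emph{The scalar-tensor block.}
Now keep $A$ at its background value. Take any $\gamma$ and $\phi$, zero shift, and the lapse $n(r)\sqrt{\gamma^{rr}}$, whose linearization is (\ref{mult}). The electric field is then normal to $\Sigma$, and its magnitude is \emph{exactly} the background function $E(r)$. We apply (\ref{plane}) to the tangent plane of $\Sigma$ and use the Gauss equations. Up to a divergence,
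\begin{align}
\mathcal L={}&\tfrac12\big({}^{(3)}\!R+K_{ij}K^{ij}-K^2\big)+\tfrac12\Pi^2-\tfrac12|D\phi|^2+\tfrac12E^2\nonumber\\
&+\beta_3E^2\big(\Delta_\Sigma\phi+H\,e_s\phi-k\Pi\big)
+4\beta_4E^2\big(K_\Sigma-\det a_{AB}+\det K_{AB}\big).
\label{st}
\end{align}
When $k=0$ we have $K_{ij}K^{ij}-K^2=2|K_{sA}|^2+|\mathring K|^2$ and $\det K_{AB}=-\frac12|\mathring K|^2$. The kinetic energy density is therefore
\begin{equation}
|K_{sA}|^2+\tfrac12\Gt|\mathring K|^2+\tfrac12\Pi^2,\qquad \Gt\equiv1-4\beta_4E^2 .
\end{equation}

The potential energy is minus the second-order part of the static Lagrangian. The background is a critical point, so we may use any family of configurations tangent to $\chi$. By (\ref{gauge}) we can choose
\[
\gamma=\frac{dr^2}{\hat h}+r^2\omega_{AB}(d\theta^A+b^Adr)(d\theta^B+b^Bdr),\qquad \hat h=he^{2u},
\]
where $\omega$ has the round area form and $b^A$ is divergence free. Then $N\sqrt\gamma\,d^3x=nr^2dr\,d\Omega$, $e_s=\hat h^{1/2}(\partial_r-b^A\partial_A)$ and $H=2\hat h^{1/2}/r$. The standard identity
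${}^{(3)}\!R=2K_\Sigma-2e_sH-H^2-|a|^2-2\hat h^{1/2}\Delta_\Sigma\hat h^{-1/2}$ becomes
\begin{equation}
\tfrac12{}^{(3)}\!R=K_\Sigma-\frac{(r\hat h)'}{r^2}+\frac{b^A\partial_A\hat h}{r}
-\tfrac12|\mathring a|^2-e^{u}\Delta_\Sigma e^{-u}.
\label{R3}
\end{equation}
Integrate over $\Sigma$. The terms $b^A\partial_A\hat h$ and $E^2\Delta_\Sigma\phi$ give zero, and $r^2K_\Sigma$ may be replaced by $1$ by the Gauss--Bonnet theorem. Let $\bar\phi$ be the background scalar and $p=\phi'-b^A\partial_A\phi$. Using $2\beta_3E^2=r\bar\phi'$, the static Lagrangian is
\begin{align}
\int dr\,d\Omega\;n\Big\{&1+\tfrac12r^2E^2+4\beta_4E^2
-\Big[(r\hat h)'+\big(4\beta_4E^2-\tfrac12r^2\bar\phi'^2\big)\hat h\Big]\nonumber\\
&-r^2\Big[\tfrac12\hat h(p-\bar\phi')^2+\tfrac12|\nabla_A\phi|^2+|\nabla_Au|^2+\tfrac12\Gt|\mathring a|^2\Big]\Big\}.
\end{align}
The first three terms do not depend on the perturbation. By (\ref{bg}), $n$ times the first bracket is the total derivative $(nr\hat h)'$. The second bracket is thus the potential energy density. Adding the three contributions gives
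\begin{align}
\En=\int dr\,d\Omega\;nr^2\Big[&|K_{sA}|^2+|\nabla_Au|^2+\tfrac12\Gt\big(|\mathring K|^2+|\mathring a|^2\big)
+\tfrac12\Pi^2+\tfrac12|D\delta\phi|^2\nonumber\\
&+\tfrac12\big(\ep\,\delta E_s^2+\ep_\perp|E_A|^2+\nu_\parallel B_s^2+\nu_\perp|B_A|^2\big)\Big].
\label{energy}
\end{align}

\emph{The monopole.}
For $\ell=0$ take $\xi^r=-r\,\delta\gamma^A{}_A/4$, and choose $\xi^t$ to remove $\delta g_{tr}$. Then $\delta\phi$ is still $O(s^\sigma)$, and $\delta\phi$ and $\delta h$ still decay rapidly. By (\ref{st}), time dependence only adds $r^2\dot\phi^2/(2nh)$ to (\ref{red}) and replaces $A_0'$ by $F_{rt}$. Decay forces $\delta Q=0$, and then (\ref{dm}) forces $\delta h=0$. The background current vanishes, so $\delta n$ drops out of the scalar equation, which reads
\begin{equation}
\frac{r^2}{nh}\,\delta\ddot\phi=\Big[nr^2h\Big(1+\frac{4z}{\ep}\Big)\delta\phi'\Big]'.
\label{mono}
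\end{equation}
Here $\ep\,\delta E_s^2=4zh\,\delta\phi'^2/\ep$, so the conserved energy of (\ref{mono}) is again (\ref{energy}).

\result{3}{For every black hole of Result 1 and every admissible perturbation, the integral (\ref{energy}), evaluated in the gauge (\ref{gauge}), is independent of time. Its coefficients do not depend on the multipole or the parity.}

\section{Linear stability}
\label{s6}

We know that $\ep>0$. The energy (\ref{energy}) is therefore nonnegative if
\begin{equation}
\Gt>0,\qquad \ep_\perp>0,\qquad \nu_\perp>0,\qquad \nu_\parallel\ge0\qquad\text{for all }r>r_h .
\label{crit}
\end{equation}
It remains to identify the perturbations of zero energy and to show that growing modes are admissible.

Both steps use the linearized constraints. For a general field, the Lagrangian consists of terms containing $B$ and terms of the type (\ref{st}), referred to the plane orthogonal to $E_i$. A term linear in $B$ also contains $\nabla_0\nabla_i\phi=D_i\Pi-K_{ij}D^j\phi$ or $R_{0ijk}$, which is linear in $DK$. So every term involving $K$, $\Pi$ or $B$ has at least two such factors. The remaining electric terms in $N\sqrt\gamma\,\mathcal L$ scale as $1/N$. Varying the lapse therefore gives
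\begin{equation}
\tfrac12\,\delta\,{}^{(3)}\!R=\delta\big(-X+F+\mathcal L^3+\mathcal L^4\big).
\label{ham}
\end{equation}
Varying the shift shows that, on a slice where $B=\Pi=K_{AB}=0$, the linearized momentum constraint is the vacuum one, $D^j(K_{ij}-K\gamma_{ij})=0$.

\emph{Zero energy.}
Assume (\ref{crit}), $\En=0$ and $\ell\ge1$. Then $u$, $\mathring a$, $\delta\phi$, $\Pi$, $K_{sA}$, $K_{AB}$, $\delta E_s$, $E_A$ and $B_A$ all vanish. From $D_iB^i=0$ and decay, $B_s=0$. The angular momentum constraint reads $\nabla_AK_{ss}=0$, so $K_{ij}=0$. The condition $\mathring a=0$ says $\partial_r\delta\omega=\pounds_b\Omega$, so $\delta\gamma$ is generated by $\xi^A=-\int_r^\infty b^Ad\bar r$.

Since $\En$ is conserved, the data can be gauged to zero on every slice. Faraday's law then gives $E\,\nabla_A\delta N=0$, so $\delta N=0$. The shift is a Killing vector of $\gamma$ and can be removed as well. For $\ell=0$, zero energy gives $\delta\phi=\delta h=0$, and (\ref{bg}) leaves only a reparametrization of $t$. In all cases the perturbation is pure gauge.

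\emph{Growing modes.}
Let $v=t+\int dr/(nh)$. A growing mode is a solution $e^{\lambda v}\hat\Phi(r,\theta,\varphi)$ with ${\rm Re}\,\lambda>0$ that decays rapidly at spatial infinity and is smooth on the future horizon in the coordinates $(v,r,\theta,\varphi)$. Put $\sigma={\rm Re}\,\lambda/\kappa$, so that $e^{\lambda v}=O(s^\sigma)$ at fixed $t$. At $r=r_h$, gauge parameters of the same form change the fields by
\[
\delta g_{vA}:\ \ \lambda\xi_A+\partial_A\xi_v,\qquad
\delta g^A{}_A:\ \ 2\nabla^A\xi_A+\frac{4\xi_v}{nr},\qquad
\delta A_v:\ \ \lambda\Lambda+\xi^rF_{rv}.
\]
Use $\xi_A$ and $\Lambda$ to remove $\delta g_{vA}$ and $\delta A_v$ there. The coefficient of $\xi_v$ in $\delta g^A{}_A$ is then $2L/(\lambda r^2)+4/(nr)$. Its real part is positive, so $\delta g^A{}_A$ can be removed too.

All of (\ref{adm}) now holds provided $\delta g_{vv}$ vanishes at $r_h$. In any case $u=u_0s^{\lambda/\kappa-2}+O(s^\sigma)$, with $u_0$ a nonzero multiple of $\delta g_{vv}(r_h)$. The other components of $\delta\gamma$ contribute $O(s^\sigma)$ to $\delta\,{}^{(3)}\!R$, so (\ref{R3}) gives
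\[
\tfrac12\,\delta\,{}^{(3)}\!R=-\Big(\frac{2\lambda}{nr}+\frac{L}{r^2}\Big)_{r_h}u_0\,s^{\lambda/\kappa-2}+O(s^\sigma).
\]
The right side of (\ref{ham}) is the variation of a spacetime scalar, so it is $O(s^\sigma)$. Hence $u_0=0$, and the real and imaginary parts of the mode are admissible. Their energies are constant and tend to zero as $t\to-\infty$. They vanish, and the mode is pure gauge.

\result{4}{A black hole satisfying (\ref{crit}) is linearly stable in every multipole and both parities, in the following sense. Every admissible perturbation that is not pure gauge has positive conserved energy (\ref{energy}), and every growing mode is pure gauge.}

No high-frequency limit was taken. The result is therefore unaffected by the subtlety in the angular dispersion relation pointed out in Ref.~\cite{NKTK}.

\emph{The cubic model.}
We now evaluate (\ref{crit}) for $\beta_4=0$, where $\Gt=1$. The odd-parity no-ghost and angular conditions of Ref.~\cite{HKT} include $\alpha_4>0$ and $\alpha_8^2-4\alpha_7\alpha_9\ge0$; see Eqs.~(3.6), (3.15) and (3.20) of Ref.~\cite{ZK}. In the present case $\alpha_4=\ep_\perp/(2nh)$, $\alpha_7>0$, $\alpha_8=0$ and $\alpha_9=-n\nu_\parallel/(2r^2)$. So $\ep_\perp>0$ and $\nu_\parallel\ge0$ are known necessary conditions.

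Measure $r$ in units of $r_h$ and define
\[
c=\frac{4\beta_3^2Q^2}{r_h^6},\quad C=\frac{c}{r^6},\quad q=\frac{\mu}{r^2},\quad G=1-h-q,\quad
g(z)=\frac{1+3z}{(1+2z)^2},\quad j(z)=\frac{z(1-4z)}{(1+2z)^2}.
\]
Eqs.~(\ref{bg}) and (\ref{ode}) read $z(1+2z)^2=Ch$, $rh'=1-h-qg$ and $rn'/n=-qz/[h(1+2z)^2]$. The function $g$ is decreasing, with $1-z\le g\le1$. From (\ref{hup}),
\begin{equation}
C\le c(1-h)^6,\qquad q<(1-h)^2,\qquad 0<G\le rh'\le1-h .
\label{apriori}
\end{equation}
Differentiating the cubic gives $(1+6z)rz'=z(1+2z)(rh'/h-6)$. With $2\beta_3h\phi'=rz$, the coefficients (\ref{coef}) become
\begin{align}
(1+6z)\,\ep_\perp&=1+2z-\frac{Crh'(2z-1)}{2(1+2z)^2},\label{c1}\\
(1+6z)\,\nu_\parallel&=(1+3z)(1-2z)+\frac{z(1+2z)}{h}\Big[G+\frac{8qz^3}{(1+2z)^3}\Big],\label{c2}\\
\nu_\perp&=1+z+\frac{C\,[G-qj(z)]}{2(1+2z)^2}.\label{c3}
\end{align}
We have $j\le1/24$, because $(1+2z)^2-24z(1-4z)=(1-10z)^2$. Also $G\ge q(1/\mu-1)$ by (\ref{hup}). Hence $\nu_\perp\ge1$ for every coupling when $\mu\le24/25$, and (\ref{crit}) then reduces to the two necessary conditions.

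Next let $c\le100$ and let $\mu<1$ be arbitrary. We show that all three coefficients are positive for $r\ge1$.

(i) Suppose $\ep_\perp\le0$ somewhere. By (\ref{c1}) and (\ref{apriori}), $y=2z-1$ is positive and $C(1-h)\ge2(2+y)^3/y$. Also $Ch=(1+y)(2+y)^2/2$. Using $y^2\ge0.8y-0.16$,
\[
C(3+32h)=3C(1-h)+35Ch\ge142+\frac{48}{y}+176y+93.5y^2\ge127+\frac{48}{y}+250y>346 .
\]
But $C(3+32h)\le100(1-h)^6(3+32h)\le500(15/16)^6<340$, a contradiction.

(ii) For $z\le1/2$, Eq.~(\ref{c2}) gives $\nu_\parallel>0$ at once. For $z>1/2$ its bracket exceeds $1-h-\frac78(1-h)^2$. It then suffices to show
\[
I(h)\equiv\frac{(1-h)(1+7h)}{8h}>J(z)\equiv3-\frac1z-\frac{2}{1+2z}.
\]
The function $I$ decreases and $J$ increases. The bound $z(1+2z)^2\le100h(1-h)^6$ gives $z<1/2$ for $h\ge0.4$. For smaller $h$ it gives
\[
\begin{array}{c|c|c|c}
\text{range of }h& z<&J<&I>\\ \hline
(0,\,0.25]&0.82&1.025&1.03\\
{[0.25,\,0.3]}&3/4&0.87&0.90\\
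{[0.3,\,0.4]}&2/3&0.65&0.71
\end{array}
\]
So $I>J$ in every case.

(iii) Suppose $\nu_\perp\le0$ at $r_0$. By (\ref{c3}), at that point $G<q/24$ and
\begin{equation}
G\le j(z)-\tfrac1{50}(1+z)(1+2z)^2 .
\label{Gb}
\end{equation}
The first inequality and (\ref{hup}) give $r_0<25/24$ and $q>0.92$ on $[1,r_0]$. With $\hat G=rG$, the second gives $\hat G(r_0)<0.023$. On $[1,r_0]$ we have $\hat G'=q(1+g)>0.92$ and $h'\le G+z\le\hat G+100h$. Integrating $dh/d\hat G\le(\hat G+100h)/0.92$ from the horizon yields
\[
100h\le0.0092\,(e^y-1-y),\qquad y=\hat G/0.0092<2.5 .
\]
In this range $e^y-1-y\le3.5y$, so $z\le100h\le3.5\hat G<4G$. Inserting $G>z/4$ in (\ref{Gb}) gives $(1+z)(1+2z)^4<37.5z-250z^2$, and hence $1-28.5z+250z^2<0$. This quadratic has no real root, a contradiction.

In the other direction, let $c\ge400$. From $m'=qg\le r^{-2}$ we get $m\le2-1/r$, that is, $h\ge(1-1/r)^2$. On $[10/9,5/4]$ this gives $Ch>2$, so $z>1/2$ and $g<5/8$. Therefore $m(5/4)\le1.1+\frac58\cdot\frac1{10}$ and $h(5/4)\ge0.07$. At $r=5/4$ we then have $Ch>7.3$, which forces $z>0.9$.

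So $z=0.9$ at some $r<5/4$. At that point $h=7.056/C<0.068$ and $g<0.472$, whence
\[
Crh'>400r^{-6}(0.932-0.472r^{-2})>66 .
\]
By (\ref{c1}), $Crh'>54.9$ already makes $\ep_\perp$ negative at $z=0.9$.

Finally, let $\mu\to0$ with $c=4(5.1)^2$ fixed, so that $h\to1-1/r$. At $r=16/15$ the limit has $rh'/h=15$ and $Ch>4.41$, so $z>0.729$. There (\ref{c1}) has the sign of $2+19z-30z^2$, which is negative.

\result{5}{Let $\beta_4=0$.
(a) If $\mu\le24/25$, the necessary conditions $\ep_\perp>0$ and $\nu_\parallel\ge0$ are also sufficient for linear stability in all multipoles and both parities.
(b) For every $0<\mu<1$, the black hole is linearly stable if $|\beta_3Q|\le5r_h^3$, and has a vector ghost outside the horizon if $|\beta_3Q|\ge10r_h^3$.
(c) Some black holes with $|\beta_3Q|=5.1\,r_h^3$ have such a ghost.}

The criterion also holds on open sets with $\beta_4\ne0$. The four functions in (\ref{crit}) are jointly continuous in the parameters and in $r_h/r\in[0,1]$, so strict positivity is an open condition. Each stable black hole in (b) thus stays stable for small $|\beta_4|$.

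Moreover, as $Q\to0$ at fixed couplings, the four functions tend to $\Gt=1$, $\ep_\perp=\nu_\perp=1-4\beta_4r_h/r^3$ and $\nu_\parallel=1+8\beta_4r_h/r^3$. Sufficiently weakly charged black holes are therefore stable for any $\beta_3$ whenever $-1/8<\beta_4/r_h^2<1/4$. This is the whole interval allowed by the local conditions on the Schwarzschild background \cite{BDHT}.

\section{Conclusion}
\label{s7}

We have studied the static spherical black holes of the gauge-invariant SVT model (\ref{action}) at finite coupling. The results are as follows.
\begin{itemize}
\item Black hole solutions

An electric black hole exists exactly when $Q^2<2M_{\rm Pl}^2(r_h^2+8\beta_4)$, and it is unique. The purely magnetic hairy solution is given explicitly by (\ref{mag}).

\item Thermodynamics

The first law, the area law and a Smarr relation follow from the field equations. For $Q^2>16\beta_4M_{\rm Pl}^2$ the heat capacity diverges at finite entropy.

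\item Linear stability

The canonical energy is the sum of squares (\ref{energy}), so the inequalities (\ref{crit}) imply stability in every multipole. In the cubic model with $\mu\le24/25$, the odd-parity local conditions alone decide stability. For all subextremal charges, $|\beta_3Q|\le5r_h^3$ suffices in that model, and the constant is within two percent of the best possible.
\end{itemize}

For $\beta_4\ne0$, and for $24/25<\mu<1$ in the cubic model, we have proved only that (\ref{crit}) is sufficient. Our stability statements concern linear perturbations of the exterior, and include neither decay rates nor nonlinear stability. With a magnetic charge the decoupling argument of Sec.~\ref{s5} fails, so the global stability of (\ref{mag}) and of the dyons of Refs.~\cite{KTK,NKTK} remains open.

\begin{thebibliography}{99}
\bibitem{H74} G.~W.~Horndeski, Int.\ J.\ Theor.\ Phys.\ {\bf 10}, 363 (1974).
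\bibitem{H76} G.~W.~Horndeski, J.\ Math.\ Phys.\ {\bf 17}, 1980 (1976).
\bibitem{SVT} L.~Heisenberg, arXiv:1801.01523.
\bibitem{CM} P.~Channuie and D.~Momeni, arXiv:1802.03672.
\bibitem{KTK} M.~Kitagawa, N.~Tsukamoto and R.~Kase, arXiv:2603.04884.
\bibitem{HT} L.~Heisenberg and S.~Tsujikawa, arXiv:1802.07035.
\bibitem{HKT} L.~Heisenberg, R.~Kase and S.~Tsujikawa, arXiv:1804.00535.
\bibitem{ZK} C.~Zhang and R.~Kase, arXiv:2404.11910.
\bibitem{CDT} C.-Y.~Chen, A.~De Felice and S.~Tsujikawa, arXiv:2404.09377.
\bibitem{NKTK} S.~Nishimura, M.~Kitagawa, N.~Tsukamoto and R.~Kase, arXiv:2612.22197.
\bibitem{HW} S.~Hollands and R.~M.~Wald, arXiv:1201.0463.
\bibitem{PW} K.~Prabhu and R.~M.~Wald, Commun.\ Math.\ Phys.\ {\bf 340}, 253 (2015).
\bibitem{Geroch} R.~Geroch, Ann.\ N.Y.\ Acad.\ Sci.\ {\bf 224}, 108 (1973).
\bibitem{BP} J.~M.~Bardeen and T.~Piran, Phys.\ Rep.\ {\bf 96}, 205 (1983).
\bibitem{JK} J.~Jezierski and J.~Kijowski, Phys.\ Rev.\ D {\bf 36}, 1041 (1987).
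\bibitem{Jez} J.~Jezierski, Class.\ Quantum Grav.\ {\bf 11}, 1055 (1994).
\bibitem{H78} G.~W.~Horndeski, J.\ Math.\ Phys.\ {\bf 19}, 668 (1978).
\bibitem{Davies} P.~C.~W.~Davies, Proc.\ R.\ Soc.\ Lond.\ A {\bf 353}, 499 (1977).
\bibitem{BDHT} J.~Beltr\'an Jim\'enez, R.~Durrer, L.~Heisenberg and M.~Thorsrud, arXiv:1308.1867.
\end{thebibliography}

\end{document}
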